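\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[thm]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Free actions on simply connected projective manifolds]
{Free actions of non-amenable groups on simply connected projective manifolds}
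\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantat, Paris-Romaskevich and Xie proved that a compact K\"ahler manifold of dimension at most three with a free holomorphic action of a non-amenable group is a complex torus. We show that in higher dimension such an action forces neither an infinite fundamental group nor a holomorphic form of small degree. For every $k \ge 2$, the free group of rank two acts freely on a simply connected projective manifold of dimension $4k-1$ which has no nonzero holomorphic $p$-form for $1 \le p \le 2k-2$. We also show that every finitely generated group acting freely on a complex torus acts freely on a simply connected projective manifold. So do all finitely generated Coxeter groups and all fundamental groups of closed hyperbolic three-manifolds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Varieties are defined over $\C$, manifolds are connected, and groups act on complex manifolds by biholomorphic maps. An action of a group $\Gamma$ is {\it free} if no element of $\Gamma \setminus \{1\}$ has a fixed point. For a torsion-free group this means that no nontrivial element has a periodic point. We write $F_2$ for the free group of rank two.

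S.~Cantat, O.~Paris-Romaskevich and J.~Xie proved that if a non-amenable group acts freely on a compact K\"ahler manifold $X$ with $\dim X \le 3$, then $X$ is a complex torus of dimension three (\cite[Theorem A]{CPX}). They also constructed free actions of $F_2$ on abelian threefolds, starting from the proper affine actions on $\R^3$ discovered by Margulis \cite{Ma}. The next question is not spelled out in \cite{CPX}, but it has to be answered before their theorem can be extended to higher dimension.

\begin{question}\label{Ques}
Suppose that a non-amenable group acts freely on a compact K\"ahler manifold $X$. Does some finite \'etale cover of $X$ have a nontrivial Albanese torus? Is $\pi_1(X)$ at least infinite?
\end{question}

Without non-amenability, or without the complex structure, the answer is known to be negative. Every finite group acts freely on a simply connected projective surface (\cite{Se}). The group $\Z$ acts freely on some of Schoen's Calabi--Yau threefolds; see Remark \ref{Credit} (1). The group $F_2$ acts freely and real analytically on the three-sphere (\cite[\S 2.1]{CPX}). We know of no earlier example which is at once K\"ahler, simply connected and non-amenable.

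Theorem \ref{ThA} answers both parts of Question \ref{Ques} in the negative. It is a consequence of Propositions \ref{PropCox}, \ref{PropFree}, \ref{PropPi} and \ref{PropForms}.

\begin{theorem}\label{ThA}
For every integer $k \ge 2$ there is a simply connected projective manifold $X$ of dimension $4k-1$ with the following properties.
\begin{itemize}
\item[(1)] The group $F_2$ acts freely on $X$.
\item[(2)] $H^0(X, \Omega_X^p) = 0$ for $1 \le p \le 2k-2$.
\item[(3)] Every nontrivial element of $F_2$ has positive topological entropy on $X$.
\end{itemize}
In particular, in every dimension $n \ge 7$ there is a simply connected projective manifold with a free action of $F_2$.
\end{theorem}

The proof of \cite[Theorem A]{CPX} relies on holomorphic forms of degree at most three. By (2), a free action of $F_2$ does not force a form of any bounded positive degree, although some form of odd degree must exist (Remark \ref{RemLef}).

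The construction is not special to $F_2$. It applies to every finitely generated group which acts freely on a torus.

\begin{theorem}\label{ThB}
Let $\Gamma$ be a finitely generated group. Assume that a subgroup of finite index in $\Gamma$ acts freely on a complex torus. Then $\Gamma$ acts freely on a simply connected projective manifold.
\end{theorem}

\begin{corollary}\label{CorC}
Let $\Gamma$ be a group with a subgroup of finite index that embeds in a finitely generated right-angled Coxeter group. Then $\Gamma$ acts freely on a simply connected projective manifold. This applies to:
\begin{itemize}
\item[(1)] finitely generated right-angled Artin groups, and $\SL_2(\Z)$;
\item[(2)] finitely generated Coxeter groups;
\item[(3)] fundamental groups of closed hyperbolic manifolds of dimension two or three.
\end{itemize}
\end{corollary}

Here is the construction in outline. A group of integral affine maps of $\Q^d$ acts linearly on $E^d \times E$ for any elliptic curve $E$, and preserves the last coordinate $z$. If the action on $\Q^d$ is free, fixed points occur only where $z$ is a torsion point. We divide by an automorphism of $E$ of order six in order to kill the fundamental group. In a product of $k$ copies of the quotient, we then take an invariant hypersurface on which $z_1, \dots, z_k$ are never all torsion.

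\begin{remark}\label{Credit}
The following ingredients come from earlier work.
\begin{itemize}
\item[(1)] Schoen's threefolds are fibre products of two rational elliptic surfaces (\cite{Sc}). Translation by a pair of sections which are nowhere simultaneously torsion has no periodic point. To our recollection this example is due to J.~Lesieutre and is reported in \cite{CP}. Our hypersurfaces use the same device. Images in $\PP^1$ of torsion points of elliptic curves are studied for their own sake in \cite{BFT}.
\item[(2)] The passage from affine actions to powers of an elliptic curve is that of \cite[\S 2]{CPX}. The integer $\ell u$ in Lemma \ref{LemTors} is a form of the Margulis invariant.
\item[(3)] Danciger, Gu\'eritaud and Kassel \cite{DGK} obtained proper affine actions of right-angled Coxeter groups by differentiating a family of reflection representations. Proposition \ref{PropCox} is their construction together with an invariant lattice. We need the lattice, so we include a short proof, based on the numbers game (cf.~\cite[\S 4.3]{BB}).
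\end{itemize}
\end{remark}

\section{Preliminary results on affine actions}

This section reduces Theorem \ref{ThB} to a statement about subgroups of
$$\Aff_d(\Z) := \Z^d \rtimes \GL_d(\Z).$$
We write $\gamma = (M, u)$ for the map $v \mapsto Mv + u$. A subgroup of $\Aff_d(\Z)$ acting freely on $\Q^d$ is torsion-free, because an affine map of finite order fixes the barycentre of each of its orbits.

Let $E$ be an elliptic curve. For $u \in \Z^d$ and $z \in E$, put $uz := (u_1z, \dots, u_dz) \in E^d$. Then $\Aff_d(\Z)$ acts on $E^d \times E$ by the group automorphisms
\begin{equation}\label{EqAct}
(M, u) \cdot (a, z) = (Ma + uz, \, z).
\end{equation}

\begin{lemma}\label{LemTors}
Suppose that $\gamma = (M, u) \in \Aff_d(\Z)$ has no fixed point in $\Q^d$. If $\gamma$ fixes $(a, z) \in E^d \times E$, then $z$ is a torsion point.
\end{lemma}

\begin{proof}
The assumption says that $u \notin (M - I)\Q^d$. So there is an integral row vector $\ell$ with $\ell M = \ell$ and $\ell u \ne 0$. Applying $\ell : E^d \to E$ to the equality $Ma + uz = a$ gives $(\ell u) z = 0$.
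\end{proof}

\begin{lemma}\label{LemTorus}
Let $\Gamma$ be a finitely generated group acting freely on a complex torus $T$. Then, for some $d \ge 1$, a subgroup of finite index in $\Gamma$ is isomorphic to a subgroup of $\Aff_d(\Z)$ acting freely on $\Q^d$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is infinite. Identify $T$ with $(\R/\Z)^n$. Automorphisms of $T$ are affine, so $\Gamma \subseteq (\R/\Z)^n \rtimes \GL_n(\Z)$. Choose finitely many generators of $\Gamma$, and let $R \subset \R/\Z$ be the group generated by the coordinates of their translation parts. Then $\Gamma \subseteq R^n \rtimes \GL_n(\Z)$.

Choose a subgroup $R_0 \cong \Z^r$ of finite index in $R$. The group $\Gamma$ acts affinely on the finite set $(R/R_0)^n$. The stabilizer $\Gamma_0$ of $0$ has finite index, and
$$\Gamma_0 \subseteq R_0^n \rtimes \GL_n(\Z).$$
Thus $\Gamma_0$ acts on $(R_0 \otimes \Q)^n \cong \Q^{rn}$ by integral affine maps. Since $\R/\Z$ is divisible, the inclusion $R_0 \subset \R/\Z$ extends to a homomorphism $R_0 \otimes \Q \to \R/\Z$. The induced map $(R_0 \otimes \Q)^n \to T$ is $\Gamma_0$-equivariant. Hence the action on $\Q^{rn}$ is free, and in particular faithful. As $\Gamma_0$ is infinite, $rn \ge 1$.
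\end{proof}

\begin{lemma}\label{LemIndex}
If a subgroup $\Gamma_0$ of finite index in $\Gamma$ acts freely on a simply connected projective manifold, then $\Gamma$ also acts freely on such a manifold.
\end{lemma}

\begin{proof}
We may assume that $\Gamma_0$ is normal. Let it act freely on the simply connected projective manifold $X_0$, and put
$$X_1 := \{\varphi : \Gamma \to X_0 \mid \varphi(\gamma_0 \eta) = \gamma_0 \varphi(\eta) \text{ for all } \gamma_0 \in \Gamma_0, \ \eta \in \Gamma\} \cong X_0^{[\Gamma : \Gamma_0]}.$$
The group $\Gamma$ acts on $X_1$ by $(\gamma \varphi)(\eta) = \varphi(\eta \gamma)$. Evaluation at $1$ is $\Gamma_0$-equivariant, so $\Gamma_0$ acts freely on $X_1$.

By the Godeaux--Serre construction (\cite[\S 20]{Se}), the finite group $\Gamma/\Gamma_0$ acts freely on a smooth complete intersection surface $Z$, which is simply connected. The diagonal action of $\Gamma$ on $X_1 \times Z$ is free.
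\end{proof}

\section{Preliminary results on right-angled Coxeter groups}

Let $C$ be a right-angled Coxeter group. It is generated by involutions $r_1, \dots, r_m$, and the only other relations say that certain pairs of generators commute. For $i \ne j$ we write $i \sim j$ if $r_i$ and $r_j$ are {\it not} required to commute. The goal of this section is the following.

\begin{proposition}\label{PropCox} (cf.~\cite[Theorem 1.1]{DGK})
Assume $m \ge 2$ and put $d = m(m-1)/2$. There is a homomorphism $C \to \Aff_d(\Z)$ such that every point of $\R^d$ has finite stabilizer in $C$. In particular, every torsion-free subgroup of $C$ acts freely on $\Q^d$.
\end{proposition}

Let $t$ be a variable. Let $B = B(t)$ be the symmetric $m \times m$ matrix with $B_{ii} = 2$, with $B_{ij} = -t$ if $i \sim j$, and with all other entries zero. Put
$$\rho(r_i) := I - B e_i e_i^{T},$$
where $e_1, \dots, e_m$ is the standard basis. On a column vector $x$, this matrix replaces $x_i$ by $-x_i$, adds $t x_i$ to each $x_j$ with $j \sim i$, and leaves the other coordinates unchanged. The relations of $C$ are satisfied, so we get a representation $\rho : C \to \GL_m(\Z[t])$. From $e_i^T B e_i = 2$ we obtain
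\begin{equation}\label{EqForm}
\rho(w) B \rho(w)^T = B \qquad (w \in C).
\end{equation}

Write $t = 2 + \tau$. For $P, Q \in \R[\tau]$, the notation $P \succeq Q$ means that all coefficients of $P - Q$ are nonnegative. Note that $(t-1)P \succeq P$ whenever $P \succeq 0$.

Call a sequence $(i_1, \dots, i_n)$ in $\{1, \dots, m\}$ {\it admissible} if between any two occurrences of an index $i$ there is an occurrence of some $j \sim i$. If $w = r_{i_n} \cdots r_{i_1}$ is an expression of minimal length, then its sequence is admissible, since otherwise two letters would cancel.

\begin{lemma}\label{LemGame}
Let $(i_1, \dots, i_n)$ be admissible, and let $x \in \R^m$ have positive coordinates. For $1 \le b \le n$, let $y_b \in \R[\tau]$ be the $i_b$-th coordinate of $\rho(r_{i_{b-1}} \cdots r_{i_1})x$. Then:
\begin{itemize}
\item[(1)] $y_b \succeq \min_i x_i$;
\item[(2)] $y_b \succeq (t-1) y_c$ whenever $c < b$ and $i_c \sim i_b$.
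\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $b$. Put $i = i_b$. Let $a < b$ be the last earlier position at which $i$ occurs, with $a = 0$ if there is none. Put $S_b := \{c \mid a < c < b, \ i_c \sim i\}$. The description of $\rho$ gives
\begin{equation}\label{EqRec}
y_b = t \sum_{c \in S_b} y_c + x_i \quad \text{if } a = 0, \qquad
y_b = t \sum_{c \in S_b} y_c - y_a \quad \text{if } a > 0.
\end{equation}
If $a = 0$, both assertions follow at once.

Suppose $a > 0$. By admissibility $S_b \ne \emptyset$. For $c \in S_b$ the induction hypothesis gives $y_c \succeq y_a$, so
$$y_b \succeq t y_c - y_a \succeq (t-1) y_c \succeq y_a.$$
This proves (1), and also (2) for $c > a$. If $c < a$ and $i_c \sim i$, then $y_b \succeq y_a \succeq (t-1)y_c$.
\end{proof}

For a real matrix, let $\|\cdot\|$ be the sum of the absolute values of the entries. This norm is submultiplicative. A prime denotes the derivative with respect to $t$, and a subscript $t_0$ denotes evaluation at $t = t_0$.

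\begin{lemma}\label{LemGrowth}
Let $t_0 > 7m + 2$, and let $w \in C$ have word length $n \ge 1$. Then:
\begin{itemize}
\item[(1)] $\rho_{t_0}(w) \ne I$, and $\|\rho_{t_0}(w)\| \ge (t_0 - 1)^{n/m - 1}$;
\item[(2)] $\|\rho'_{t_0}(w)\| / \|\rho_{t_0}(w)\| \ge c_1 n - c_2$, where $c_1, c_2 > 0$ depend only on $m$ and $t_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $w = r_{i_n} \cdots r_{i_1}$, and let $x$ have positive coordinates. Fix an index $i$. There are two cases.

If $(i_1, \dots, i_n, i)$ is admissible, the $i$-th coordinate of $\rho(w)x$ is the polynomial $y_{n+1}$ of this longer sequence. We then put $\varepsilon_i = 1$. Otherwise $i$ occurs in the sequence, and no $j \sim i$ occurs after the last position $a$ of $i$. The $i$-th coordinate is then $-y_a$, and we put $\varepsilon_i = -1$.

The sign $\varepsilon_i$ does not depend on $x$. By Lemma \ref{LemGame} (1), and by letting $x$ tend to $e_j$, we get $\varepsilon_i \rho(w)_{ij} \succeq 0$ for all $i, j$. Since $\varepsilon_{i_n} = -1$, we have $\rho_{t_0}(w) \ne I$. The polynomial
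$$P(\tau) := \sum_{i,j} \varepsilon_i \rho(w)_{ij}$$
has nonnegative coefficients, and for $\tau \ge 0$ it satisfies
$$P(\tau) = \|\rho_{2+\tau}(w)\|, \qquad P'(\tau) = \|\rho'_{2+\tau}(w)\|.$$

From now on take $x = (1, \dots, 1)^T$, so that $P = \sum_i \varepsilon_i (\rho(w)x)_i$. For a position $b$ in an admissible sequence, let $h_b$ be the greatest length $q$ of a chain $b_1 < \dots < b_q = b$ with $i_{b_\nu} \sim i_{b_{\nu+1}}$ for all $\nu$. Put $h := \max_{b \le n} h_b$. The number $h_b$ increases strictly along the occurrences of a given index. Hence $n \le mh$.

Choose $b \le n$ with $h_b = h$. No index $j \sim i_b$ occurs after position $b$, and therefore $i_b$ does not occur again. So $y_b$ is one of the $m$ summands of $P$. Lemma \ref{LemGame} gives
\begin{equation}\label{EqLow}
P(\tau) \ge (1 + \tau)^{h-1} \qquad (\tau \ge 0).
\end{equation}
This proves (1).

Next evaluate at $\tau = 1$, that is, at $t = 3$. We claim that $y_b(1) \le (7m)^{h_b}$ for every admissible sequence. By Lemma \ref{LemGame} (2), the values $y_c(1)$ at least double from one occurrence of a given index to the next. Moreover $h_c \le h_b - 1$ for $c \in S_b$. So \eqref{EqRec} and induction give
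$$y_b(1) \le 1 + 3 \cdot 2m \cdot (7m)^{h_b - 1} \le (7m)^{h_b},$$
as claimed. Appending one index raises $h$ by at most one. Therefore
\begin{equation}\label{EqUp}
P(1) \le m (7m)^{h+1}.
\end{equation}

Put $\tau_0 = t_0 - 2 > 7m$. Since $P$ has nonnegative coefficients, the function $\theta \mapsto \log P(e^{\theta})$ is convex. Together with \eqref{EqLow} and \eqref{EqUp}, this gives
$$\frac{\tau_0 P'(\tau_0)}{P(\tau_0)} \ge \frac{\log P(\tau_0) - \log P(1)}{\log \tau_0}
\ge h \Big(1 - \frac{\log (7m)}{\log \tau_0}\Big) - 3.$$
As $h \ge n/m$, assertion (2) follows.
\end{proof}

\begin{setup}\label{PfCox}
{\bf Proof of Proposition \ref{PropCox}.}
The polynomial $\det B(t)$ is nonzero, since $B(0) = 2I$. Fix an integer $t_0 > 7m+2$ which is not one of its roots. In this proof $\rho$, $\rho'$, $B$ and $B'$ are all evaluated at $t_0$.

By the Leibniz rule, the formula
$$w \cdot v := \rho(w) v \rho(w)^{-1} + u(w), \qquad u(w) := \rho'(w) \rho(w)^{-1},$$
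defines an affine action of $C$ on the space $M_m(\R)$ of $m \times m$ matrices. If $w \cdot v = v$, then $\rho'(w) = v \rho(w) - \rho(w) v$, and so
$$\|\rho'(w)\| \le 2 \|v\| \, \|\rho(w)\|.$$
By Lemma \ref{LemGrowth} (2), this bounds the word length of $w$. Hence all stabilizers are finite.

Differentiating \eqref{EqForm} gives $u(w)B + B u(w)^T + \rho(w) B' \rho(w)^T = B'$. Using \eqref{EqForm} once more, we obtain
$$(w \cdot v)B + B(w \cdot v)^T - B' = \rho(w) \, (vB + Bv^T - B') \, \rho(w)^T.$$
So the affine subspace
$$\mathbb{A} := \{v \in M_m(\R) \mid vB + Bv^T = B'\}$$
is invariant. It is defined over $\Q$ and contains $v_0 := \frac{1}{2} B' B^{-1}$. The map $v \mapsto vB$ identifies its space of directions with the skew-symmetric matrices. Thus $\dim \mathbb{A} = d$, and the linear part of the action on $\mathbb{A}$ is $\wedge^2 \rho$.

Choose $N \ge 1$ such that $Nv_0$ is integral. The matrices $\rho(w)^{\pm 1}$ and $u(w)$ are integral, so $C$ preserves $\mathbb{A} \cap N^{-1} M_m(\Z)$. This set is the translate by $v_0$ of a lattice of rank $d$. Taking $v_0$ as the origin and choosing a basis of the lattice, we obtain the required homomorphism $C \to \Aff_d(\Z)$. \qed
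\end{setup}

\section{Construction of the manifolds}\label{SectCon}

Fix integers $d \ge 1$ and $k \ge 2$. We construct a projective manifold $X_{d,k}$ of dimension $k(d+1) - 1$ with an action of $\Aff_d(\Z)$.

Let $E$ be the elliptic curve $y^2 = x^3 + 1$, with origin $O$. Let $\sigma(x, y) = (\omega x, -y)$, where $\omega$ is a primitive cube root of unity. Then $\sigma$ is a group automorphism of order six, and it acts on the tangent line at $O$ by a primitive sixth root of unity $\zeta$. The function
$$s := \frac{25}{25x^3 - 1} : E \longrightarrow \PP^1$$
is $\sigma$-invariant and has degree six. So it is the quotient map by $\langle \sigma \rangle$. Put $G := \langle \sigma \rangle^k$, and let
$$\pi := s \times \dots \times s : E^k \longrightarrow (\PP^1)^k$$
be the quotient map by $G$.

\begin{lemma}\label{LemHyp}
There is a smooth hypersurface $H \subset (\PP^1)^k$ of multidegree $(1, \dots, 1)$ such that the divisor $Y := \pi^* H$ is smooth and contains no torsion point of $E^k$. Moreover, $Y$ is connected and $H$ is simply connected.
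\end{lemma}

\begin{proof}
Extend the $5$-adic valuation to a valuation $\nu$ of $\overline{\Q}$ with $\nu(5) = 1$. For a Weierstrass equation with $p$-adically integral coefficients, the $x$-coordinate of a nonzero torsion point has valuation at least $-2/(p-1)$, when $p$ has valuation one (\cite[Theorem VII.3.4]{Si}). So a torsion point $z \ne O$ of $E$ satisfies $\nu(25 x(z)^3) \ge 1/2$, and hence $\nu(s(z)) = 2$. Also $s(O) = 0$. Thus at every torsion point, $s$ takes a finite value of positive valuation.

Let $s_1, \dots, s_k$ be the affine coordinates on $(\PP^1)^k$. Consider the members $H$ of $|\OO(1, \dots, 1)|$ given by
$$1 + \sum_{\emptyset \ne J \subseteq \{1, \dots, k\}} c_J \prod_{j \in J} s_j = 0, \qquad c_J \in \Z.$$
At the image of a torsion point of $E^k$, the left-hand side has valuation zero. So $\pi^*H$ contains no torsion point.

These members are Zariski dense in the linear system. Both this system and its pullback to $E^k$ are base point free. By Bertini's theorem, we can choose the $c_J$ so that $H$ and $Y$ are smooth. Both divisors are ample, hence connected because $k \ge 2$. The projection $H \to (\PP^1)^{k-1}$ has degree one. So $H$ is a smooth rational projective variety, and it is simply connected.
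\end{proof}

Put $A := (E^d \times E)^k$. Let $f : A \to (\PP^1)^k$ be the map
$$\big((a_1, z_1), \dots, (a_k, z_k)\big) \longmapsto \big(s(z_1), \dots, s(z_k)\big),$$
and set
$$W := f^* H \cong (E^d)^k \times Y.$$
This is a smooth connected divisor in $A$.

The $j$-th factor of $G$ acts on the $j$-th factor $E^d \times E$ of $A$, by $\sigma$ in all $d+1$ coordinates. The group $\Aff_d(\Z)$ acts on $A$ by \eqref{EqAct} in all $k$ factors simultaneously. The two actions commute, because $\sigma$ is a group automorphism and \eqref{EqAct} is given by integral matrices. Both actions preserve every fibre of $f$. Hence $\Aff_d(\Z)$ acts on $W/G$, which is a normal projective variety with quotient singularities.

Let
$$X_{d,k} \longrightarrow W/G$$
be the functorial resolution of singularities (\cite[Theorem 3.36]{Ko2}). It is a projective morphism, it is an isomorphism over the smooth locus, and every automorphism of $W/G$ lifts uniquely to $X_{d,k}$. So $\Aff_d(\Z)$ acts on $X_{d,k}$, and the resolution is equivariant.

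\begin{proposition}\label{PropFree}
If $\Gamma \subseteq \Aff_d(\Z)$ acts freely on $\Q^d$, then it acts freely on $X_{d,k}$.
\end{proposition}

\begin{proof}
Suppose that $\gamma \in \Gamma \setminus \{1\}$ fixes a point of $X_{d,k}$. Then it fixes a point of $W/G$. So $\gamma \xi = g \xi$ for some $\xi = ((a_j, z_j))_j \in W$ and some $g \in G$. Since $\gamma$ commutes with $g$ and $g^6 = 1$, we get $\gamma^6 \xi = \xi$.

The group $\Gamma$ is torsion-free, so $\gamma^6 \ne 1$, and $\gamma^6$ has no fixed point in $\Q^d$. By Lemma \ref{LemTors}, every $z_j$ is a torsion point. But $(z_1, \dots, z_k) \in Y$, which contradicts Lemma \ref{LemHyp}.
\end{proof}

For the fundamental group we use two known theorems.
\begin{itemize}
\item[(a)] (Armstrong \cite{Ar}) If a group $\Pi$ of homeomorphisms acts properly discontinuously on a simply connected manifold $U$, then $\pi_1(U/\Pi) \cong \Pi/\Pi_0$. Here $\Pi_0$ is the subgroup generated by the elements which have a fixed point.
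\item[(b)] (Koll\'ar \cite[Theorem 7.8]{Ko1}) A resolution of a variety with quotient singularities induces an isomorphism of fundamental groups.
\end{itemize}

\begin{proposition}\label{PropPi}
The manifold $X_{d,k}$ is simply connected.
\end{proposition}

\begin{proof}
By (b), it suffices to treat $W/G$. The branch locus of $\pi$ is a union of fibres of the $k$ projections to $\PP^1$, so it does not contain $H$. Hence $G$ acts faithfully on $Y$.

Let $\widetilde{Y}$ be the universal cover of $Y$, and let $\Delta$ be the group of all lifts to $\widetilde{Y}$ of elements of $G$. Then $\widetilde{Y}/\Delta = Y/G = H$ is simply connected. By (a), the group $\Delta$ is generated by elements with a fixed point in $\widetilde{Y}$.

Write the $j$-th factor of $(E^d)^k$ as $V_j/\Lambda_j$, where $V_j \cong \C^d$. Put $V = \bigoplus_j V_j$ and $\Lambda = \bigoplus_j \Lambda_j$. The group $\Delta$ acts linearly on $V$ through $G$, and
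$$W/G = (V \times \widetilde{Y})/\Pi, \qquad \Pi := \Lambda \rtimes \Delta.$$
By (a), we have to show that $\Pi_0 = \Pi$. An element of $\Delta$ fixing $\widetilde{y} \in \widetilde{Y}$ also fixes $(0, \widetilde{y})$. Hence $\Delta \subseteq \Pi_0$.

Fix $j$, and let $g_j \in G$ be $\sigma$ in the $j$-th factor and the identity in the others. The ample divisor $Y$ meets the subvariety $\{z_j = O\}$ of $E^k$, which has dimension $k - 1 \ge 1$. So $g_j$ has a fixed point in $Y$. Therefore it has a lift $\delta_j \in \Delta$ fixing some $\widetilde{y}_j \in \widetilde{Y}$.

The element $\delta_j$ acts on $V_j$ as multiplication by $\zeta$. For $\lambda \in \Lambda_j$, the element $\lambda \delta_j \in \Pi$ thus fixes the point
$$\big((1 - \zeta)^{-1} \lambda, \, \widetilde{y}_j\big) \in V \times \widetilde{Y}.$$
It follows that $\lambda = (\lambda \delta_j) \delta_j^{-1} \in \Pi_0$. So $\Lambda \subseteq \Pi_0$, and $\Pi_0 = \Pi$.
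\end{proof}

\begin{proposition}\label{PropForms}
If $d \le 4$, then $H^0(X_{d,k}, \Omega^p) = 0$ for $1 \le p \le 2k-2$.
\end{proposition}

\begin{proof}
Quotient singularities are rational, so $H^p(X_{d,k}, \OO) \cong H^p(W, \OO_W)^G$. By Hodge symmetry, it is enough to show that the outer terms of the exact sequence
$$H^p(A, \OO_A)^G \longrightarrow H^p(W, \OO_W)^G \longrightarrow H^{p+1}(A, \OO_A(-W))^G$$
vanish. We apply the K\"unneth formula to each of them.

The automorphism $\sigma$ acts on $H^1(E^{d+1}, \OO)$ by a primitive sixth root of unity. Since $d + 1 \le 5$, it has no nonzero invariant in $H^q(E^{d+1}, \OO) = \wedge^q H^1(E^{d+1}, \OO)$ for any $q \ge 1$. Hence $H^p(A, \OO_A)^G = 0$ for all $p \ge 1$.

Put $L := s^* \OO_{\PP^1}(-1)$, with the action of $\sigma$ that it carries as a pullback. As a $G$-sheaf, $\OO_A(-W) = f^* \OO(-H)$ is the external tensor product of $k$ copies of $\OO_{E^d} \boxtimes L$. We have $H^0(E, L) = 0$, so
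$$H^q(E^d \times E, \OO_{E^d} \boxtimes L) = H^{q-1}(E^d, \OO) \otimes H^1(E, L).$$
This space is zero for $q = 0$. For $q = 1$, its $\sigma$-invariant part is $H^1(\PP^1, \OO(-1)) = 0$. So each of the $k$ factors has invariants only in degrees $q \ge 2$. Hence $H^{p+1}(A, \OO_A(-W))^G = 0$ whenever $p + 1 < 2k$.
\end{proof}

\section{Proofs of Theorems \ref{ThA} and \ref{ThB}}

\begin{setup}
{\bf Proof of Theorem \ref{ThA}.}
Let $C = \Z/2 * \Z/2 * \Z/2$, so that $m = d = 3$ in Proposition \ref{PropCox}. The elements of even length form a subgroup $\Gamma \cong F_2$, freely generated by $r_1r_2$ and $r_2r_3$. By that proposition, $\Gamma$ embeds in $\Aff_3(\Z)$ and acts freely on $\Q^3$.

Put $X := X_{3,k}$, which has dimension $4k-1$. It is simply connected by Proposition \ref{PropPi}. Assertions (1) and (2) are Propositions \ref{PropFree} and \ref{PropForms}.

For (3), let $w \in \Gamma \setminus \{1\}$. It is conjugate in $C$ to a cyclically reduced word of length at least two, so the length of $w^n$ grows linearly in $n$. By Lemma \ref{LemGrowth} (1), the matrix $\rho_{t_0}(w)$ has an eigenvalue $\alpha$ with $|\alpha| > 1$. By \eqref{EqForm}, its three eigenvalues are $\alpha$, $\alpha^{-1}$ and $\pm 1$. The linear part $M \in \GL_3(\Z)$ of $w$ is conjugate to $\wedge^2 \rho_{t_0}(w)$, as we saw in \ref{PfCox}. So $M$ has spectral radius $|\alpha| > 1$.

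Over a point of $H$ outside the branch locus of $\pi$, the fibre of $X \to H$ is isomorphic to $(E^3)^k$. The element $w$ preserves this fibre, and acts on it by an affine map whose linear part is $M$ in each factor. Such a map has positive entropy. Hence $w$ has positive entropy on $X$.

For the last assertion, take $X_{3,2} \times \PP^{n-7}$ with the trivial action on the second factor. \qed
\end{setup}

\begin{setup}
{\bf Proof of Theorem \ref{ThB}.}
A subgroup of finite index in $\Gamma$ is again finitely generated. So by Lemma \ref{LemTorus}, some subgroup $\Gamma_0$ of finite index in $\Gamma$ embeds in some $\Aff_d(\Z)$ and acts freely on $\Q^d$. By Propositions \ref{PropFree} and \ref{PropPi}, it acts freely on the simply connected projective manifold $X_{d,2}$. Now apply Lemma \ref{LemIndex}. \qed
\end{setup}

\begin{setup}
{\bf Proof of Corollary \ref{CorC}.}
Let $C$ be a right-angled Coxeter group on $m \ge 2$ generators. By Lemma \ref{LemGrowth} (1) it embeds in $\GL_m(\Z)$, so it has a torsion-free subgroup of finite index. By Propositions \ref{PropCox} and \ref{PropFree}, this subgroup acts freely on $X_{d,2}$, where $d = m(m-1)/2$. Hence a subgroup of finite index in $\Gamma$ does so too. The first assertion follows from Proposition \ref{PropPi} and Lemma \ref{LemIndex}.

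Finitely generated right-angled Artin groups embed in finitely generated right-angled Coxeter groups (\cite{DJ}), and $\SL_2(\Z)$ has a free subgroup of finite index. Finitely generated Coxeter groups (\cite{HW}) and fundamental groups of closed hyperbolic three-manifolds (\cite{Ag}) have subgroups of finite index which embed in finitely generated right-angled Artin groups. The fundamental group of a closed orientable hyperbolic surface embeds in the reflection group of a right-angled pentagon. See also \cite[\S 1.1]{DGK} for this list. \qed
\end{setup}

\begin{remark}\label{RemLef}
We end with the limits of these results.
\begin{itemize}
\item[(1)] In Theorem \ref{ThA} (2), one cannot remove all forms of positive degree. Let $g$ be an automorphism without periodic points of a compact K\"ahler manifold $X$. By the holomorphic Lefschetz formula, every positive power of $g$ has the same trace on $\bigoplus_p H^{2p}(X, \OO_X)$ as on $\bigoplus_p H^{2p+1}(X, \OO_X)$. The eigenvalues are nonzero, so the two lists of eigenvalues agree. (The same comparison is made for singular cohomology in \cite[\S 2]{OZ}.) Thus $\chi(\OO_X) = 0$, and $X$ has a nonzero holomorphic form of odd degree.
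\item[(2)] We do not prove that seven is the least dimension of a simply connected example. We also do not know whether $F_2$ can act freely on a simply connected projective manifold with trivial canonical bundle, or whether the converse of Theorem \ref{ThB} holds.
\end{itemize}
\end{remark}

\begin{thebibliography}{DGK}

\bibitem[Ag]{Ag} I.~Agol, {\it The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. {\bf 18} (2013), 1045--1087.

\bibitem[Ar]{Ar} M.~A.~Armstrong, {\it The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. {\bf 64} (1968), 299--301.

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, {\it Combinatorics of Coxeter groups}, Graduate Texts in Mathematics {\bf 231}, Springer, 2005.

\bibitem[BFT]{BFT} F.~Bogomolov, H.~Fu and Y.~Tschinkel, {\it Torsion of elliptic curves and unlikely intersections}, arXiv:1706.01586.

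\bibitem[CP]{CP} S.~Cantat and O.~Paris-Romaskevich, {\it Automorphisms of compact K\"ahler manifolds with slow dynamics}, arXiv:2002.03615.

\bibitem[CPX]{CPX} S.~Cantat, O.~Paris-Romaskevich and J.~Xie, {\it Free actions of large groups on complex threefolds}, arXiv:2002.00494.

\bibitem[DGK]{DGK} J.~Danciger, F.~Gu\'eritaud and F.~Kassel, {\it Proper affine actions for right-angled Coxeter groups}, arXiv:1804.03132.

\bibitem[DJ]{DJ} M.~W.~Davis and T.~Januszkiewicz, {\it Right-angled Artin groups are commensurable with right-angled Coxeter groups}, J. Pure Appl. Algebra {\bf 153} (2000), 229--235.

\bibitem[HW]{HW} F.~Haglund and D.~T.~Wise, {\it Coxeter groups are virtually special}, Adv. Math. {\bf 224} (2010), 1890--1903.

\bibitem[Ko1]{Ko1} J.~Koll\'ar, {\it Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. {\bf 113} (1993), 177--215.

\bibitem[Ko2]{Ko2} J.~Koll\'ar, {\it Lectures on resolution of singularities}, Annals of Mathematics Studies {\bf 166}, Princeton University Press, 2007.

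\bibitem[Ma]{Ma} G.~A.~Margulis, {\it Free completely discontinuous groups of affine transformations}, Dokl. Akad. Nauk SSSR {\bf 272} (1983), 785--788.

\bibitem[OZ]{OZ} K.~Oguiso and D.-Q.~Zhang, {\it Wild automorphisms of projective varieties, the maps which have no invariant proper subsets}, arXiv preprint, 2020.

\bibitem[Sc]{Sc} C.~Schoen, {\it On fiber products of rational elliptic surfaces with section}, Math. Z. {\bf 197} (1988), 177--199.

\bibitem[Se]{Se} J.-P.~Serre, {\it Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem[Si]{Si} J.~H.~Silverman, {\it The arithmetic of elliptic curves}, second edition, Graduate Texts in Mathematics {\bf 106}, Springer, 2009.

\end{thebibliography}

\end{document}
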